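\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]

\title[Localization on $5$ or $6$ sites for VRRW]
{Localization on $5$ or $6$ sites for vertex reinforced random walks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of Schapira's two theorems on the localization of a vertex reinforced random walk on $\Z$ with a general nondecreasing weight. The proofs use only elementary martingale theory and the counting of jumps. They also show that a single integral test is necessary for localization on $5$ sites and sufficient for localization on at most $6$ sites.
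MSC 2010 \emph{subject classifications.} 60K35.
\end{abstract}

\maketitle

\section{Introduction}
Let $w=(w(n))_{n\ge0}$ be a sequence of positive numbers. The Vertex Reinforced Random Walk (VRRW) with weight $w$ is the nearest neighbor process on $\Z$ which starts from $X_0=0$ and satisfies, on $\{X_n=x\}$,
\begin{equation}\label{transition}
\pp(X_{n+1}=x\pm1\mid\kF_n)=\frac{w(Z_n(x\pm1))}{w(Z_n(x-1))+w(Z_n(x+1))}.
\end{equation}
Here $\kF_n=\sigma(X_0,\dots,X_n)$, and $Z_n(y)$ counts the visits to $y$ at times $0,\dots,n$. We write $R$ for the range of the walk and $R'$ for the set of sites that it visits infinitely often.

The model goes back to Pemantle \cite{P}. For a linear weight, Pemantle and Volkov \cite{PV} proved that $R$ is almost surely finite and that $\pp(|R'|=5)>0$, and Tarr\`es \cite{T1,T2} proved that this last probability equals one. Nonlinear weights were first considered by Volkov \cite{V}. Basdevant, Schapira and Singh found a criterion for localization on $4$ sites \cite{BSS}, and treated a class of regularly varying sublinear weights \cite{BSS2}. Schapira \cite{Sch} then studied localization on $5$ sites with no regularity assumption.

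As in \cite{Sch}, we work under the standing hypothesis
\begin{equation}\label{standing}
w\text{ is nondecreasing}\qquad\text{and}\qquad\sum_{n\ge0}\frac1{w(n)}=\infty .
\end{equation}
Put $w(t):=w(\lfloor t\rfloor)$ and $W(t):=\int_0^t du/w(u)$ for $t\ge0$, so that $W$ is an increasing bijection of $\R_+$. Put also $H(x):=x+W^{-1}(W(x)+1)$. We extend $W^{-1}$ and $H^{-1}$ by $0$ to the left of their domains. The integrals used in \cite{BSS,Sch} are
\begin{gather*}
I_\alpha:=\int_0^\infty\frac{dx}{w(W^{-1}(W(x)+\alpha))},\qquad
J_\beta:=\int_0^\infty\frac{dx}{w(W^{-1}(2W(x)+\beta))},\\
\widetilde J_\beta:=\int_0^\infty\frac{dx}{w(H^{-1}(W^{-1}(2W(x)+\beta)))},
\end{gather*}
for $\alpha\ge0$ and $\beta\in\R$. Our arguments lead to a further one:
$$\widehat J_\beta:=\int_0^\infty\frac{dx}{w(\varphi_\beta(x))},\qquad\text{where}\quad\varphi_\beta(x):=\tfrac12\,W^{-1}(2W(x)+\beta).$$
Let $\alpha_c(w)$, $\beta_c(w)$, $\widetilde\beta_c(w)$ and $\widehat\beta_c(w)$ be the infima of the parameters for which $I$, $J$, $\widetilde J$ and $\widehat J$ are respectively finite, with $\inf\emptyset=\infty$. Since $H(x)\ge2x$, we have $J_\beta\le\widehat J_\beta\le\widetilde J_\beta$, and hence
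\begin{equation}\label{order}
\beta_c(w)\le\widehat\beta_c(w)\le\widetilde\beta_c(w).
\end{equation}
We prove the following two results.

\begin{theo}\label{necessary}
Assume \eqref{standing}. If $\pp(|R'|=5)>0$, then $\widehat\beta_c(w)<\infty$. In particular $\beta_c(w)<\infty$.
\end{theo}

\begin{theo}\label{sufficient}
Assume \eqref{standing} and $\widehat\beta_c(w)<\infty$, which holds in particular if $\widetilde\beta_c(w)<\infty$. Then $R$ is almost surely finite and $\pp(|R|\le6)>0$. If moreover $\alpha_c(w)=\infty$, then
$$\pp(5\le|R'|<\infty)=1\qquad\text{and}\qquad\pp(|R'|\in\{5,6\})>0.$$
\end{theo}

These statements contain Theorems 1.1 and 1.2 of \cite{Sch}, and our main purpose is to simplify their proofs. In \cite{Sch}, the necessary condition relies on two almost sure results from \cite{T2,BSS}: a description of the event on which the sums $Y_n^\pm(x)$ defined below stay bounded, and the nonvanishing of a certain limit. The sufficient condition is obtained by following a reflected walk through four stopping times, and is transferred to $\Z$ by the monotone coupling of the continuous time-line construction. We need none of these tools. For Theorem \ref{necessary} we follow the larger of the local times at the two ends of $R'$, so that we never have to decide which side dominates. For Theorem \ref{sufficient} we run one deterministic induction, on an event where two martingales are bounded by a fixed constant.

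Several ingredients are borrowed. The martingales are due to Tarr\`es \cite{T1,T2}. So is the plan of Section \ref{sec.sufficient}, namely a one-sided trapping estimate from which both the finiteness of the range and the trapping on an interval follow. It is carried out for the linear weight in \cite[Section 2.3]{T2}, and rests on the urn picture of \cite{PV}. The use of the sums \eqref{boundary} to study localization comes from \cite{T1,BSS}, and the fact that $\alpha_c(w)=\infty$ excludes $|R'|\le 4$, which we reprove, is from \cite{BSS}. Comparisons of local times with numbers of jumps occur in \cite{BSS2,Sch}, and the inverse of $\varphi_0$ already appears in \cite{BSS2}. Lemma \ref{square} and its proof are essentially those of \cite[Lemma 3.1]{Sch}.

Section \ref{sec.notation} sets up the notation, and Sections \ref{sec.necessary} and \ref{sec.sufficient} prove the two theorems. Section \ref{sec.parameters}, which these proofs do not use, compares the parameters. It shows that Theorem \ref{necessary} is strictly stronger than its counterpart in \cite{Sch}, and that Conjecture 1.1 of \cite{Sch} fails for some irregular weights.

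\section{Notation and background}\label{sec.notation}

\subsection{VRRW}
The pair $(X_n,Z_n)$ is a Markov chain, whose transitions are invariant under translations and reflections of $\Z$. It can be started from any $(X_0,Z_0)\in\Z\times\N^\Z$, with $Z_n(y):=Z_0(y)+\sum_{k=1}^n\1\{X_k=y\}$. Unless otherwise stated, $Z_0(y)=\1\{y=X_0\}$. We let $T_x$ be the hitting time of $x$, and $N_n^\pm(x)$ the number of jumps from $x$ to $x\pm1$ completed by time $n$. Since $w\ge w(0)$, on $\{X_n=x\}$ we have
\begin{equation}\label{lower}
\pp(X_{n+1}=x\pm1\mid\kF_n)\ge\frac{w(0)}{2w(Z_n(x\mp1))}.
\end{equation}

We use the conditional Borel--Cantelli lemma in the following form. If the variables $\xi_k\ge0$ are uniformly bounded and $\xi_k$ is $\kF_{k+1}$-measurable, then almost surely $\sum_k\xi_k<\infty$ implies $\sum_k\E[\xi_k\mid\kF_k]<\infty$. Indeed, a martingale with bounded increments converges almost surely on the event where it is bounded above \cite[Theorem 4.3.1]{Dur}.

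\subsection{The martingales $M_n(x)$}
Following \cite{T1,T2}, set
$$Y_n^\pm(x):=\sum_{k=0}^{n-1}\frac{\1\{X_k=x,\,X_{k+1}=x\pm1\}}{w(Z_k(x\pm1))},\qquad M_n(x):=Y_n^+(x)-Y_n^-(x).$$
A jump to $x$ at time $k$ increases $W(Z_k(x))$ by $1/w(Z_k(x))$, so
\begin{equation}\label{identity}
W(Z_n(x))-W(Z_0(x))=Y_n^+(x-1)+Y_n^-(x+1).
\end{equation}
Just before the $j$-th jump from $x$ to $x\pm1$, the local time at $x\pm1$ is at least $Z_0(x\pm1)+j-1$. Hence for any integer $L\ge0$,
\begin{equation}\label{count}
Z_0(x\pm1)\ge L\quad\Longrightarrow\quad Y_n^\pm(x)\le W(L+N_n^\pm(x))-W(L).
\end{equation}
By \eqref{transition}, $(M_n(x))_{n\ge0}$ is a martingale. The sum of its squared increments is at most $2\sigma^2$, where
$$\sigma^2:=\sum_{n\ge0}\frac1{w(n)^2}.$$
Doob's inequality therefore gives, for every initial state and every $K>0$,
\begin{equation}\label{doob}
\pp\Big(\sup_n|M_n(x)|>K\Big)\le\frac{2\sigma^2}{K^2}.
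\end{equation}
We write $O(1)$ for a sequence bounded in $n$ by a finite random constant. Thus, if $\sigma<\infty$, then almost surely $Y_n^+(x)=Y_n^-(x)+O(1)$ for each $x$.

Finally, for $s,t,c\ge0$,
\begin{equation}\label{double}
W(s)\le W(t)+c\quad\Longrightarrow\quad W(2s)\le W(2t)+2c,
\end{equation}
because $W(2s)-W(2t)=2\int_t^s du/w(2u)\le2(W(s)-W(t))$ when $s\ge t$.

\section{Proof of Theorem \ref{necessary}}\label{sec.necessary}
If $R'$ is finite and nonempty, it is an interval $\{a,\dots,b\}$ with $a<b$. For such an interval, put
$$U_n:=\max(Z_n(a),Z_n(b)),\qquad V_n:=\max(Z_n(a+1),Z_n(b-1)).$$
The next lemma turns a bound on $V_n$ in terms of $U_n$ into an integral test.

\begin{lem}\label{test}
Almost surely on $\{R'=\{a,\dots,b\}\}$,
\begin{equation}\label{boundary}
\sum_{k\ge0}\frac{\1\{X_k=a\}}{w(Z_k(a+1))}+\sum_{k\ge0}\frac{\1\{X_k=b\}}{w(Z_k(b-1))}<\infty,
\end{equation}
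and every nondecreasing $\varphi:\R_+\to\R_+$ such that $V_n\le\varphi(U_n)$ for all $n$ satisfies $\int_0^\infty dx/w(\varphi(x))<\infty$.
\end{lem}

\begin{proof}
There are finitely many jumps from $a$ to $a-1$ and from $b$ to $b+1$, so \eqref{boundary} follows from \eqref{lower} and the conditional Borel--Cantelli lemma. At the first time $n$ when $U_n$ equals a given integer $i\ge1$, the walk is at $a$ or $b$. This time contributes at least $1/w(V_n)\ge1/w(\varphi(i))$ to \eqref{boundary}. Hence $\sum_i1/w(\varphi(i))<\infty$.
\end{proof}

By \eqref{boundary}, $Y_n^+(a)$ and $Y_n^-(b)$ are bounded on this event. So are $Y_n^+(a-1)$ and $Y_n^-(b+1)$, which have finitely many nonzero terms. We use these four bounds below without further comment.

Suppose now that $\pp(|R'|=5)>0$. After translating the walk, we may assume that $E:=\{R'=\{1,\dots,5\}\}$ has positive probability. We take $a=1$ and $b=5$.

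\begin{lem}\label{square}
If $\pp(E)>0$, then $\sigma<\infty$.
\end{lem}

\begin{proof}
On $E$, \eqref{boundary} gives $\sum_k\1\{X_k=2,X_{k+1}=1\}/w(Z_k(2))<\infty$, and likewise for the jumps from $4$ to $5$. By \eqref{lower} and the conditional Borel--Cantelli lemma,
$$\sum_{k\ge0}\frac{\1\{X_k\in\{2,4\}\}}{w(Z_k(X_k))\,w(Z_k(3))}<\infty\qquad\text{almost surely on }E.$$
Since $Z_k(3)\le Z_k(2)+Z_k(4)+1\le2V_k+1$, the first time at which $V_k=i\ge1$ contributes at least $1/w(2i+1)^2$ to this sum. Thus $\sum_i1/w(2i+1)^2<\infty$, and $\sigma<\infty$ by monotonicity.
\end{proof}

We can now prove the theorem. By Lemma \ref{square} and \eqref{identity}, almost surely on $E$,
$$W(Z_n(1))=Y_n^+(2)+O(1)\qquad\text{and}\qquad W(Z_n(5))=Y_n^-(4)+O(1).$$
Adding these and using \eqref{identity} at site $3$, we get
\begin{equation}\label{center}
W(Z_n(3))\le2W(U_n)+O(1).
\end{equation}
Similarly $W(Z_n(2))=Y_n^-(3)+O(1)$ and $W(Z_n(4))=Y_n^+(3)+O(1)$, and these two quantities differ by $O(1)$. So \eqref{count} with $L=0$, together with $N_n^-(3)+N_n^+(3)\le Z_n(3)$, gives
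$$W(V_n)=\min(Y_n^-(3),Y_n^+(3))+O(1)\le W(Z_n(3)/2)+O(1).$$
By \eqref{double} and \eqref{center}, it follows that $W(2V_n)\le2W(U_n)+O(1)$. In other words, there is a finite random $\beta$ such that $V_n\le\varphi_\beta(U_n)$ for all $n$. Lemma \ref{test} yields $\widehat J_\beta<\infty$, so $\widehat\beta_c(w)<\infty$. \hfill$\square$

\section{Proof of Theorem \ref{sufficient}}\label{sec.sufficient}
Throughout this section $\widehat\beta_c(w)<\infty$.

\begin{lem}\label{analytic}
We have $\sigma<\infty$, and $\widehat J_\beta\to0$ as $\beta\to\infty$.
\end{lem}

\begin{proof}
Take $\beta\ge0$ with $\widehat J_\beta<\infty$. The substitution $y=W^{-1}(2W(x)+\beta)$ satisfies $dx=\frac{w(x)}{2w(y)}\,dy$, whence
$$\infty>\widehat J_\beta\ge J_\beta\ge\frac{w(0)}2\int_{W^{-1}(\beta)}^\infty\frac{dy}{w(y)^2}.$$
So $\sigma<\infty$. In particular $w(n)\to\infty$, and the second claim follows by dominated convergence.
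\end{proof}

The main step is to show that a heavily used edge $\{-1,0\}$ keeps the walk away from site $3$. While site $2$ is rarely visited, the martingale at $0$ forces $\{-1,0\}$ to be crossed more often than $\{0,1\}$. The walk then visits $0$ at least twice as often as it jumps from $1$ to $0$. Through the martingale at $1$, this in turn keeps the visits to $2$ rare.

\begin{lem}\label{barrier}
There is an integer $L\ge1$ such that $\pp(T_3<\infty)\le1/3$ for every initial state with
$$X_0\le0,\qquad Z_0(-1)\ge L,\qquad Z_0(0)\ge L,\qquad Z_0(x)=0\ \text{ for }x\ge1.$$
\end{lem}

\begin{proof}
Let $K:=6\sigma$ and $\varepsilon:=\min(1,1/(9w(0)))$. By Lemma \ref{analytic} we can choose, in this order, $\beta\ge0$ and integers $m,L\ge1$ such that
$$\widehat J_\beta\le\varepsilon,\qquad W(2m)\ge\beta+2K+2,\qquad W(L)>K+1,\qquad\frac m{w(L)}\le\varepsilon.$$
By monotonicity, $\sum_{i\ge1}1/w(\varphi_\beta(i))\le\widehat J_\beta\le\varepsilon$.

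Let $G$ be the event that $|M_n(0)|\le K$ and $|M_n(1)|\le K$ for all $n$, and that none of the first $m$ departures from site $1$ is to the right. Until $2$ is visited, each departure from $1$ is to the right with conditional probability at most $w(0)/w(L)$. With \eqref{doob}, this gives
$$\pp(G^c)\le\frac{4\sigma^2}{K^2}+\frac{m\,w(0)}{w(L)}\le\frac29.$$
We claim that on $G$,
\begin{equation}\label{claim}
Z_n(1)\ge\varphi_\beta(Z_n(2))\qquad\text{for all }n<T_3\text{ such that }X_n=2.
\end{equation}
Fix such a time $n$ and suppose, by induction, that \eqref{claim} holds at all earlier visits to $2$. Then $Y_n^-(2)\le\sum_{i\ge1}1/w(\varphi_\beta(i))\le1$. For every $k\le n$, \eqref{identity} and \eqref{count} now give
\begin{align*}
W(Z_k(1))=Y_k^+(0)+Y_k^-(2)&\le Y_k^-(0)+K+1\\
&\le W(L+N_k^-(0))-W(L)+K+1<W(L+N_k^-(0)).
\end{align*}
Therefore $Z_k(1)<L+N_k^-(0)$.

Let $k<n$ be the time at which the walk leaves $1$ for its $j$-th jump from $1$ to $0$. Then $j\le Z_k(1)$, so $L+N_k^-(0)\ge j+1$. By time $k$ the walk has entered $0$ exactly $j-1$ times from the right. It has entered $0$ at least $N_k^-(0)$ times from the left, because $X_k=1$. Hence
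$$Z_k(0)\ge L+N_k^-(0)+j-1\ge2j.$$
The $j$-th nonzero term of $Y_n^-(1)$ is thus at most $1/w(2j)$, and it is also at most $1/w(L)$. There are at most $Z_n(1)$ such terms, and $Z_n(1)\ge m$ by the definition of $G$, since $X_n=2$. As $n<T_3$, we obtain from \eqref{identity}
\begin{align*}
W(Z_n(2))=Y_n^+(1)\le K+Y_n^-(1)&\le K+\frac m{w(L)}+\sum_{j=m+1}^{Z_n(1)}\frac1{w(2j)}\\
&\le K+1+\frac{W(2Z_n(1))-W(2m)}2.
\end{align*}
By the choice of $m$, this gives $2W(Z_n(2))+\beta\le W(2Z_n(1))$, which is \eqref{claim}.

Let $A_i$ be the event that the $i$-th visit to $2$ takes place at a time $n<T_3$ with $Z_n(1)\ge\varphi_\beta(i)$, and that $X_{n+1}=3$. By \eqref{transition}, $\pp(A_i)\le w(0)/w(\varphi_\beta(i))$. By \eqref{claim}, $G\cap\{T_3<\infty\}\subset\bigcup_{i\ge1}A_i$. Consequently
$$\pp(T_3<\infty)\le\frac29+w(0)\,\varepsilon\le\frac13.\qedhere$$
\end{proof}

We now deduce the theorem, with $L$ as in Lemma \ref{barrier}.

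\medskip
\noindent\emph{Trapping on six sites.} With positive probability, the first $2L$ positions of the walk are $0,1,0,1,\dots,0,1$. From the resulting state, apply Lemma \ref{barrier} once after the translation $x\mapsto x-1$ and once after the reflection $x\mapsto-x$. Each of the sites $4$ and $-3$ is hit with conditional probability at most $1/3$. Hence $\pp(R\subset\{-2,\dots,3\})>0$.

\medskip
\noindent\emph{Finiteness of the range.} Let $x\ge1$, and condition on $\kF_{T_x}$ and $T_x<\infty$. Until $x+1$ is visited, each departure from $x$ is to the left with conditional probability at least $1/2$. So with probability at least $2^{-L}$, none of the first $L$ departures from $x$ is to the right. On this event, either there are fewer than $L$ departures and $x+1$ is never reached, or the state just after the $L$-th departure satisfies the hypotheses of Lemma \ref{barrier}, translated by $x$. The strong Markov property gives
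$$\pp(T_{x+3}<\infty)\le\Big(1-\frac23\,2^{-L}\Big)\,\pp(T_x<\infty).$$
Thus $\sup_nX_n$ is almost surely finite, with an exponential tail. By symmetry, $R$ is almost surely finite.

\medskip
\noindent\emph{At least five sites.} Assume in addition that $\alpha_c(w)=\infty$. Almost surely $R'$ is an interval $\{a,\dots,b\}$ with $a<b$, and Lemma \ref{test} applies. If $|R'|\in\{2,3\}$, then $V_n\le2U_n+1$ for all $n$, so $\int_0^\infty dx/w(2x+1)<\infty$. This contradicts \eqref{standing}. If $|R'|=4$, then \eqref{identity} and $\sigma<\infty$ give
$$W(Z_n(b-1))=Y_n^+(a+1)+O(1)=Y_n^-(a+1)+O(1)=W(Z_n(a))+O(1),$$
and symmetrically $W(Z_n(a+1))=W(Z_n(b))+O(1)$. So $V_n\le W^{-1}(W(U_n)+\alpha)$ for all $n$ and some finite $\alpha\ge0$. Lemma \ref{test} then yields $I_\alpha<\infty$, again a contradiction. Hence $5\le|R'|<\infty$ almost surely, and $|R'|\in\{5,6\}$ almost surely on the event $\{R\subset\{-2,\dots,3\}\}$. \hfill$\square$

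\section{On the parameters $\beta_c(w)$, $\widehat\beta_c(w)$ and $\widetilde\beta_c(w)$}\label{sec.parameters}
The first lemma shows that Theorems \ref{necessary} and \ref{sufficient} can both be stated with the parameter $\widetilde\beta_c(w)$ of \cite{Sch}.

\begin{lem}
Under \eqref{standing}, $\widehat\beta_c(w)<\infty$ if and only if $\widetilde\beta_c(w)<\infty$.
\end{lem}

\begin{proof}
One direction is \eqref{order}. For the other, let $\beta\ge0$, $t=\varphi_\beta(x)$ and $s=W^{-1}(W(t)+1)$. By \eqref{double},
$$W(H(t))\le W(2s)\le W(2t)+2=2W(x)+\beta+2.$$
Thus $\varphi_\beta(x)\le H^{-1}(W^{-1}(2W(x)+\beta+2))$, and $\widetilde J_{\beta+2}\le\widehat J_\beta$.
\end{proof}

Conjecture 1.1 of \cite{Sch} asserts in particular that $\pp(|R'|=5)>0$ whenever \eqref{standing} holds, $\alpha_c(w)=\infty$ and $\beta_c(w)<\infty$. By Theorem \ref{necessary}, the following weight is a counterexample.

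\begin{lem}
There is a weight satisfying \eqref{standing} such that $\alpha_c(w)=\infty$, $\beta_c(w)\le0$ and $\widehat\beta_c(w)=\infty$.
\end{lem}

\begin{proof}
For $k\ge1$ let $a_k:=2^{k^2}$ and $s_k:=2^k-k$, so that $s_{k+1}=2s_k+k-1$. Define a nondecreasing function $f$ by
$$f=1\text{ on }[0,1),\qquad f=a_k\text{ on }[s_k,2s_k),\qquad f=k^3a_k\text{ on }[2s_k,s_{k+1}).$$
Let $g(u):=\int_0^uf(v)\,dv$ and $w:=f\circ g^{-1}$. Since $g$ maps integers to integers, $w(t)=w(\lfloor t\rfloor)$. Moreover $W=g^{-1}$, so \eqref{standing} holds. Substituting $x=g(u)$, we find for $\alpha,\beta\ge0$
$$I_\alpha=\int_0^\infty\frac{f(u)\,du}{f(u+\alpha)},\qquad J_0=\int_0^\infty\frac{f(u)\,du}{f(2u)},\qquad\widehat J_\beta=\int_0^\infty\frac{f(u)\,du}{w(g(2u+\beta)/2)}.$$
As $f$ is constant on arbitrarily long intervals, $I_\alpha=\infty$ for all $\alpha$.

The ratio $f(u)/f(2u)$ equals $k^{-3}$ on $[s_k,s_{k+1}/2)$, an interval of length $(k-1)/2$. It is at most $k^3\,2^{-2k-1}$ on $[s_{k+1}/2,s_{k+1})$, an interval of length at most $2^k$. Hence $J_0<\infty$.

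Finally, fix $\beta\ge0$. For large $k$,
$$g(s_{k+1})-g(2s_k)=(k-1)k^3a_k<s_ka_k\le g(2s_k).$$
For large $k$ and $u\in[s_k,s_k+1]$ we also have $2u+\beta\le s_{k+1}$, so $g(2u+\beta)/2<g(2s_k)$. Then $w(g(2u+\beta)/2)\le a_k=f(u)$ on each of these unit intervals, and $\widehat J_\beta=\infty$.
\end{proof}

\end{document}
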